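\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\st}{St}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Chain recurrent sets and orders of covers]{Chain recurrent sets of generic mappings and orders of open covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B45; Secondary 37B20, 54F45}
\keywords{Chain recurrent point, generic map, locally connected curve, order of a cover, partition of unity, polyhedron, topological manifold}

\begin{abstract}
Krupski, Omiljanowski and Ungeheuer proved that a generic self-map of a countable product of polyhedra or locally connected curves has a zero-dimensional chain recurrent set. We give a short proof which treats all these spaces at once. A map is approximated by means of a partition of unity, in such a way that the number of members of a cover containing a point cannot increase along a pseudo-orbit. No chain recurrent point can then lie on the boundary of a member. The argument also applies to compact topological manifolds, about which the same authors asked.
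\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,d)$ is a nonempty compact metric space, maps are continuous and polyhedra are compact. The space $C(X,X)$ of self-maps carries the supremum metric $\hat d$, and a property is \emph{generic} if it holds on a residual subset of this space. A \emph{$\delta$-chain} for $f\in C(X,X)$ is a sequence $x_0,\dots,x_r$, $r\ge1$, with $d(f(x_{i-1}),x_i)<\delta$ for $1\le i\le r$. The \emph{chain recurrent set} $CR(f)$ consists of the points which are joined to themselves by a $\delta$-chain for every $\delta>0$. We write $X\in$ 0-$CR$ if the maps $f$ with $\dim CR(f)=0$ form a dense $G_\delta$-subset of $C(X,X)$.

After work of Akin, Hurley and Kennedy~\cite{AHK} on PL-manifolds and of Yokoi~\cite{Y} on graphs, Krupski, Omiljanowski and Ungeheuer~\cite{KOU} showed that \emph{polyhedra, locally connected curves and their countable products belong to} 0-$CR$. For an application, see~\cite{Kaw}. Their proof for polyhedra, the only one known to us, composes a simplicial approximation with a combinatorially defined map on a second barycentric subdivision, and then examines star neighborhoods of the skeleta. They reach products by a separate theorem on small retractions. To apply that theorem to curves, they construct retractions onto graphs from the Bing--Moise brick partitions.

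We prove the same result, including the statements on cones and suspensions, from a single formula. The idea that the dimension of a skeleton should not increase along chains comes from~\cite[Lemmas 2.7, 3.1 and 3.2]{KOU}. The formula is the classical $\kappa$-mapping of Alexandroff and Kuratowski~\cite{Kur}, with vertices selected by the star condition familiar from simplicial approximation. The new step is to adapt the cover to the skeleta \emph{before} the map is defined, which takes only the definition of covering dimension. The dynamical part then reduces to counting the members of the cover that contain a point. No map of barycentric subdivisions has to be constructed, and neither brick partitions nor the theorem on retractions are needed.

Section~\ref{s:general} contains three elementary lemmas, Section~\ref{s:poly} the construction, and Section~\ref{s:curves} its application to curves and products. These sections make up the whole proof (Theorem~\ref{t:main}). Two supplements follow. In Section~\ref{s:man} we show that compact topological manifolds are in 0-$CR$, which answers~\cite[Question 10.2(3)]{KOU}. In Section~\ref{s:per} we recover the description of a generic $CR(f)$ as a Cantor set with dense periodic points. No result of~\cite{KOU} is used; its statements are numbered here as in the arXiv version.

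\section{Some general lemmas}\label{s:general}

For an indexed family $\mathcal U=(U_1,\dots,U_k)$ of subsets of $X$, let $\ord(x,\mathcal U)$ be the number of indices $j$ with $x\in U_j$. The family has \emph{order} $\le n$ if this number never exceeds $n$. Recall that $\dim A\le i$ means that the members of any finite open cover of $A$ can be shrunk so as to form an open cover of order $\le i+1$. We also use the sum theorem: a finite union of compacta of dimension $\le i$ has dimension $\le i$ (see~\cite{Eng}).

Let $\mathcal G_\epsilon$ be the set of all $f\in C(X,X)$ such that $CR(f)$ is covered by finitely many pairwise disjoint open sets of diameter $<\epsilon$. The first lemma is known (see~\cite{BF} and~\cite[Lemma 2.3]{KOU}); we include its proof.

\begin{lemma}\label{l:open}
For every open $W\subset X$, the set $\{f:CR(f)\subset W\}$ is open. If $\mathcal G_\epsilon$ is dense for every $\epsilon>0$, then $X\in$ 0-$CR$.
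\end{lemma}

\begin{proof}
The set $\{(f,x):x\in CR(f)\}$ is closed in $C(X,X)\times X$. Indeed, if $(h,y)$ is close enough to $(f,x)$, then a $\delta$-chain for $h$ from $y$ to $y$ becomes a $2\delta$-chain for $f$ when both ends are replaced by $x$. Since $X\setminus W$ is compact, the first assertion follows, and hence each $\mathcal G_\epsilon$ is open. The set $CR(f)$ is compact, and it is nonempty because it contains the limit points of any orbit. So $\dim CR(f)=0$ exactly when $f\in\bigcap_n\mathcal G_{1/n}$, and the Baire theorem applies.
\end{proof}

\begin{lemma}\label{l:shrink}
Let $A_0,\dots,A_m$ be closed subsets of $X$ with $\dim A_i\le i$. Every finite open cover of $X$ can be shrunk to an open cover $\mathcal U$ of $X$ such that $\ord(y,\mathcal U)\le i+1$ for all $i$ and all $y\in A_i$.
\end{lemma}

\begin{proof}
Shrinking does not increase orders, so we may treat the sets $A_i$ one after another. Given a cover $(U_j)$, cover $A_i$ by relatively open sets $W_j\subset U_j\cap A_i$ with order $\le i+1$, and replace $U_j$ by $U_j\setminus(A_i\setminus W_j)$. The new sets are open, cover $X$, and meet $A_i$ in the sets $W_j$.
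\end{proof}

The next lemma is the dynamical part of the proof. In it, the order serves as an integer-valued Lyapunov function.

\begin{lemma}\label{l:count}
Let $\mathcal U=(U_j)$ and $\mathcal V=(V_j)$ be finite families of open subsets of $X$ with $\overline{V_j}\subset U_j$. If $g\in C(X,X)$ satisfies
\begin{equation}\label{e:ord}
\ord(g(x),\mathcal U)\le\ord(x,\mathcal V)\quad\text{for all }x\in X,
\end{equation}
then $CR(g)\cap\bd V_j=\emptyset$ for every $j$.
\end{lemma}

\begin{proof}
Put $\overline{\mathcal V}=(\overline{V_j})$. Choose $\delta>0$ such that each $U_j$ contains the $\delta$-neighborhood of $\overline{V_j}$. Whenever $d(g(x),y)<\delta$, we have
$$\ord(y,\overline{\mathcal V})\le\ord(g(x),\mathcal U)\le\ord(x,\mathcal V)\le\ord(x,\overline{\mathcal V}).$$
Along a $\delta$-chain that returns to its starting point, all these inequalities must be equalities. Hence $\ord(x,\mathcal V)=\ord(x,\overline{\mathcal V})$ for $x\in CR(g)$, so $x$ lies in no $\overline{V_j}\setminus V_j$.
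\end{proof}

\section{Polyhedra and polyhedral models}\label{s:poly}

In this section we construct maps satisfying~\eqref{e:ord}. For a finite simplicial complex $\mathcal K$ in a Euclidean space, $|\mathcal K|$ denotes its polyhedron and $\mathcal K^{[i]}$ the set of its simplices of dimension $\le i$. The open star $\st v$ of a vertex $v$ consists of the points whose barycentric coordinate at $v$ is positive.

\begin{definition}
An \emph{$\epsilon$-model} of $X$ is a finite simplicial complex $\mathcal K$ with maps $a:X\to|\mathcal K|$ and $b:|\mathcal K|\to X$ such that $\hat d(ba,id)<\epsilon$ and
$$\diam b(S)<\epsilon,\qquad \dim b(S)\le\dim S\qquad\text{for every }S\in\mathcal K.$$
\end{definition}

For a polyhedron $X$, one takes a fine triangulation and $a=b=id$. Read with this choice, the following argument is the proof for polyhedra.

\begin{theorem}\label{t:model}
If $X$ has an $\epsilon$-model for every $\epsilon>0$, then $X\in$ 0-$CR$.
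\end{theorem}

\begin{proof}
Let $f\in C(X,X)$ and let $(\mathcal K,a,b)$ be an $\epsilon$-model. We find $g\in\mathcal G_\epsilon$ with $\hat d(f,g)<2\epsilon$. Since $\mathcal G_\epsilon\subset\mathcal G_\eta$ for $\epsilon\le\eta$, this suffices by Lemma~\ref{l:open}.

Choose an open cover $\mathcal U=(U_1,\dots,U_k)$ of $X$ and vertices $v_1,\dots,v_k$ of $\mathcal K$, not necessarily distinct, such that
$$\diam U_j<\epsilon\quad\text{and}\quad af(U_j)\subset\st v_j.$$
The sets $A_i=b(|\mathcal K^{[i]}|)$, $0\le i<k$, have dimension $\le i$ by the sum theorem. So we may assume that $\mathcal U$ satisfies the conclusion of Lemma~\ref{l:shrink}. Take a partition of unity $\varphi_1,\dots,\varphi_k$ such that the closure of $V_j=\{\varphi_j>0\}$ lies in $U_j$. Put $\mathcal V=(V_j)$ and
$$g(x)=b\Bigl(\sum_{j=1}^k\varphi_j(x)\,v_j\Bigr).$$

Let $S$ be the smallest simplex containing $af(x)$. If $\varphi_j(x)>0$, then $af(x)\in\st v_j$, so $v_j$ is a vertex of $S$. Thus the sum lies in $S$, and $g$ is well defined and continuous. Both $g(x)$ and $baf(x)$ lie in $b(S)$, whence $\hat d(f,g)<2\epsilon$.

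If $\ord(x,\mathcal V)=n$, then the sum lies in a face of $S$ with at most $n$ vertices. Hence $g(x)\in A_{n-1}$, and so $\ord(g(x),\mathcal U)\le n$. By Lemma~\ref{l:count}, $CR(g)$ misses the boundaries of all members of the cover $\mathcal V$. It is therefore covered by the pairwise disjoint open sets $V_j\setminus\bigcup_{i<j}\overline{V_i}$, and $g\in\mathcal G_\epsilon$.
\end{proof}

\section{Locally connected curves and products}\label{s:curves}

It remains to produce models. A \emph{curve} is a one-dimensional continuum, and an \emph{$\epsilon$-retraction} is a retraction moving points by less than $\epsilon$. Call a map \emph{piecewise injective} if its domain is a finite union of closed sets on each of which the map is one-to-one (compare the piecewise embeddings of~\cite{KM}).

Let $\mathcal P$ be the class of compacta $X$ which admit, for every $\epsilon>0$, a polyhedron $P$, a map $a:X\to P$ and a piecewise injective map $b:P\to X$ with $\hat d(ba,id)<\epsilon$. By compactness, this condition does not depend on the metric. For a simplex $S\subset P$, the set $b(S)$ is a finite union of copies of closed subsets of $S$, so $\dim b(S)\le\dim S$. Thus any sufficiently fine triangulation of $P$ gives an $\epsilon$-model, and Theorem~\ref{t:model} yields
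\begin{equation}\label{e:P}
\mathcal P\subset\text{0-}CR.
\end{equation}

The next lemma is a variant of Mazurkiewicz's theorem on small maps onto graphs (see~\cite[Section 4]{KOU}). It is easy because the arcs in the proof are allowed to cross each other arbitrarily.

\begin{lemma}\label{l:curve}
Every locally connected curve $X$ is in $\mathcal P$.
\end{lemma}

\begin{proof}
Take a finite open cover of order $\le2$ by sets of diameter $<\epsilon$. The components of its members again form an open cover of order $\le 2$. Let $W_1,\dots,W_k$ be a minimal finite subcover of the latter, and pick $w_j\in W_j$ lying in no other $W_i$.

Let $P$ be the nerve: its vertices are the unit vectors $e_1,\dots,e_k$ of $\mathbb R^k$, and it has an edge $e_ie_j$ whenever $i\ne j$ and $W_i\cap W_j\ne\emptyset$. Put $a(x)=\sum_j\psi_j(x)e_j$, where $(\psi_j)$ is a partition of unity subordinate to $(W_j)$. Connected open subsets of a locally connected continuum are arcwise connected~\cite[Theorem 8.26]{Nad}. So we can put $b(e_j)=w_j$ and let $b$ map each edge $e_ie_j$ homeomorphically onto an arc from $w_i$ to $w_j$ in $W_i\cup W_j$. Then $b$ is piecewise injective. For each $x$, the point $ba(x)$ lies in some $W_j$ containing $x$, so $\hat d(ba,id)<\epsilon$.
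\end{proof}

\begin{lemma}\label{l:prod}
The class $\mathcal P$ is closed under countable products, cones and suspensions.
\end{lemma}

\begin{proof}
Give $\prod_nX_n$ the metric $\sup_n\min\{d_n,1/n\}$, where $d_n$ is the metric of $X_n\in\mathcal P$. For $n\le1/\epsilon$, choose $P_n,a_n,b_n$ as in the definition of $\mathcal P$. For $n>1/\epsilon$, let $P_n$ be a point and $a_n,b_n$ constant maps. Then $\prod_nP_n$ is a polyhedron, $b=\prod_nb_n$ is one-to-one on each product of pieces, and $a=\prod_na_n$ satisfies $\hat d(ba,id)<\epsilon$.

For the cone over $X\in\mathcal P$, use the cone over $P$ and the maps induced by $a\times id_{[0,1]}$ and $b\times id_{[0,1]}$. The second map is one-to-one on the cone over each piece. Their composition is as close to the identity as we wish, because the quotient map from $X\times[0,1]$ is uniformly continuous. Suspensions are treated in the same way.
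\end{proof}

We arrive at Theorems 3.3, 4.1 and 5.1 of~\cite{KOU}.

\begin{theorem}\label{t:main}
Let $X$ be a finite or countably infinite product in which each factor is a polyhedron, a locally connected curve, or a compactum admitting $\epsilon$-retractions onto polyhedra for all $\epsilon>0$. Then $X$, the cone over $X$ and the suspension of $X$ belong to 0-$CR$.
\end{theorem}

\begin{proof}
Factors of the first and third kinds are in $\mathcal P$: take for $a$ a retraction and for $b$ the inclusion. Apply Lemmas~\ref{l:curve} and~\ref{l:prod}, and then~\eqref{e:P}.
\end{proof}

As in~\cite{KOU}, this includes compact Hilbert cube manifolds, each of which is the product of a polyhedron and the Hilbert cube~\cite{Ch}.

\section{Topological manifolds}\label{s:man}

Theorem~\ref{t:model} does not require $X$ itself to be triangulated, and this gives a further class of examples.

\begin{theorem}\label{t:man}
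Every compact topological manifold $M$, with or without boundary, belongs to 0-$CR$.
\end{theorem}

\begin{proof}
There are a polyhedron $P\supset M$ and a retraction $b_0:P\to M$ \cite[Corollaries A.8 and A.9]{Hat}. Let $a:M\to P$ be the inclusion. Choose a triangulation $\mathcal K$ of $P$ so fine that each $b_0(S)$ has diameter $<\epsilon$ and lies in an open chart $E_S$, which we identify with a Euclidean space or a closed half-space. The maps $b:P\to M$ satisfying
$$\hat d(ba,id)<\epsilon,\qquad \diam b(S)<\epsilon,\qquad b(S)\subset E_S\quad(S\in\mathcal K)$$
form an open subset $\mathcal O$ of $C(P,M)$ containing $b_0$. By the Baire theorem, $M$ has an $\epsilon$-model provided that, for each $S\in\mathcal K$, the set $\mathcal O_S=\{b\in\mathcal O:\dim b(S)\le\dim S\}$ is a dense $G_\delta$ in $\mathcal O$.

We have $\dim b(S)\le i$ if and only if, for each $m$, the set $b(S)$ is covered by a finite family of order $\le i+1$ of open subsets of $M$ of diameter $<1/m$. For fixed $m$ this is an open condition on $b$, so $\mathcal O_S$ is a $G_\delta$.

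Given $b\in\mathcal O$, choose a polyhedral neighborhood $N$ of $S$ in $P$ with $b(N)\subset E_S$, and a map $\lambda:P\to[0,1]$ equal to $1$ on $S$ and supported in the interior of $N$. Approximate $b|N$ by a piecewise linear map $c:N\to E_S$, and replace $b$ on $N$ by $(1-\lambda)b+\lambda c$. The new map is as close to $b$ as we wish, and it sends $S$ onto the polyhedron $c(S)$ of dimension $\le\dim S$. Thus $\mathcal O_S$ is dense, and Theorem~\ref{t:model} applies.
\end{proof}

\section{Perfectness and periodic points}\label{s:per}

To pass from zero-dimensional sets to Cantor sets, we close up a chain into a cycle of trapping neighborhoods, as in~\cite[Proposition 6.5]{KOU}; compare the $C^0$ general density theorem~\cite{Hur}. Applying the Schauder theorem in an ambient Hilbert cube removes, for ANRs, the local periodic point hypothesis made in~\cite{KOU}.

\begin{proposition}\label{p:per}
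Let $X$ be a compact ANR without isolated points. For a generic $f$ and every $l$, the periodic points of least period $\ge l$ are dense in $CR(f)$. In particular, $CR(f)$ is perfect.
\end{proposition}

\begin{proof}
Embed $X$ in a convex Hilbert cube $Q\subset\ell^2$, and let $r$ retract a neighborhood of $X$ in $Q$ onto $X$. Fix $l$ and members $B,B'$ of a countable base of $X$ with $\overline B\subset B'$. Let $\mathcal H$ consist of the maps $h$ such that $CR(h)\cap\overline B=\emptyset$ or $h$ has a periodic point of least period $\ge l$ in $B'$. There are countably many such sets, so it suffices to show that $\mathcal H$ has dense interior.

If $CR(f)\cap\overline B=\emptyset$, then $f$ is interior to $\mathcal H$ by Lemma~\ref{l:open}. Otherwise, run $l$ times through a $\delta$-chain from a point of $\overline B$ to itself, and move its points slightly. Since $X$ has no isolated points, we obtain distinct points $x_i$, $i\in\mathbb Z/q\mathbb Z$, with $q\ge l$, $x_0\in B'$ and $\|f(x_i)-x_{i+1}\|<\delta$. Choose disjoint open sets $O_i\ni x_i$ with $O_0\subset B'$ and $\|f-x_{i+1}\|<\delta$ on $O_i$. Let $\lambda_i:X\to[0,1]$ vanish outside $O_i$ and equal $1$ near $x_i$. For small $\delta$, the map
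$$g=r\circ\Bigl(f+\sum_i\lambda_i\cdot(x_{i+1}-f)\Bigr)$$
is defined and as close to $f$ as we wish.

Take closed balls $C_i$ in $Q$ about $x_i$ with $r(C_i)\subset\{\lambda_i=1\}$. Then $gr(C_i)=\{x_{i+1}\}$, so $hr(C_i)\subset C_{i+1}\cap X$ for all $h$ near $g$. By the Schauder theorem, the self-map $(hr)^q$ of the compact convex set $C_0$ has a fixed point $z$, which necessarily lies in $X$. Since $h^i(z)\in C_i\cap X\subset O_i$, its least period under $h$ is $q$. Hence $g$ is interior to $\mathcal H$.

Finally, an isolated point of $CR(f)$ would be periodic with least period $\ge l$ for every $l$, which is impossible.
\end{proof}

The spaces listed below are ANRs, and nondegenerate local dendrites are locally connected curves. So Theorems~\ref{t:main} and~\ref{t:man} and Proposition~\ref{p:per} give the Cantor set statement of~\cite[Corollary 6.7]{KOU} for these spaces, with topological manifolds added.

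\begin{corollary}
Let $X$ be a finite product of polyhedra and local dendrites, a compact Hilbert cube manifold or a compact topological manifold. If $X$ has no isolated points, then for a generic $f$ the set $CR(f)$ is a Cantor set in which, for every $l$, the periodic points of least period $\ge l$ are dense.
\end{corollary}

\section{Final remarks}

Every compact ANR satisfies all the requirements for an $\epsilon$-model, except possibly the inequality $\dim b(S)\le\dim S$. The question of~\cite{KOU} whether all ANR-continua belong to 0-$CR$ is therefore not settled here. We have also not revisited the other results of that paper, on retractions onto arbitrary 0-$CR$ subspaces, on $LC^{n-1}$-compacta, on measures and on zero-dimensional maps.

\end{document}
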